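# Exact Scaling of River Networks in a Continuum Erosion Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stochastic erosion equation of Giacometti, Maritan and Banavar is solved in the continuum limit, together with the river network that it generates on a steep incline. The threshold between erosion and avalanching averages to a single effective diffusivity. Basin areas follow a power law with $\tau=3/2$ for small basins and $\tau=4/3$ for large ones, and the corresponding Hack exponents are $1/2$ and $2/3$. The amplitudes and the crossover are obtained exactly. The first regime widens as the landscape ages, and extends to all scales when erosion and avalanching balance. A river is captured within a short time $\delta$ with probability of order $1/\ln(1/\delta)$.

---

Two power laws summarize much of what is known about the geometry of drainage basins. Hack's law [1] relates the area $s$ of a basin to the length $l$ of its main stream by $s\sim l^{\phi}$, with $1/\phi\approx0.57$. The areas are distributed as $P(s)\sim s^{-\tau}$, with $\tau\approx1.45$ [2]. A theory of river networks should derive both laws from the evolution of the landscape.

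Exact exponents are known mainly for static models. Scheidegger's coalescing random walks [3] have $\tau=4/3$ and $\phi=3/2$. Roy, Saha and Sarkar [4] proved the same exponents, with amplitudes, for Howard's model. Networks of globally minimal energy dissipation have $\tau=3/2$ and $\phi=2$ [5]. For erosion equations the exponents have, to our knowledge, come from simulations and scaling arguments [6,7]. In particular, Giacometti, Maritan and Banavar [6] simulated a stochastic equation for the soil height. They found Scheidegger's exponents, a roughness growth exponent $\beta=0.21\pm0.02$, and stream piracy. They also saw signs of another universality class in small systems at long times, but could not determine it.

Our aim is to solve their model. We prove that it has a continuum limit, and we derive the joint distribution of basin length and area on a steep incline at every time. Scheidegger's exponents hold for large basins. A second class, with $\tau=3/2$ and $\phi=2$, holds below a crossover area that grows with time.

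In dimensionless form the equation of Ref. [6] is

$$\partial_th=\partial_y^2h+D(\nabla h)\,\partial_x^2h-\nabla^4h+\eta ,\tag{1}$$

where $\eta$ is unit white noise and $h$ is measured from a plane that descends in the $y$ direction. Avalanching gives $D=1$ for $|\nabla h|>M$, and erosion gives $D=-d<0$ otherwise. We allow any measurable function $D$ with $|D|\le K$.

Equation (1) needs a regularization. As in Ref. [6], we use explicit finite differences. Take a periodic square lattice of spacing $a$ and side $\Lambda\ge1$, and a time step $\theta\le a^4/100$. Starting from $h_0=0$, set

$$h_{t+\theta}=h_t+\theta\left[\Delta_yh_t+D(\nabla h_t)\Delta_xh_t-\Delta^2h_t\right]+a^{-1}\sqrt\theta\,\eta_t .\tag{2}$$

Here $\Delta_x$ and $\Delta_y$ are three-point second difference quotients, $\Delta=\Delta_x+\Delta_y$, and $\nabla$ is the centered difference quotient. The $\eta_t(\vec x)$ are independent standard Gaussians. Reference [6] absorbs a factor $a$ into $h$. We let $D$ depend on $a$, so either convention for $M$ is covered.

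With $\vec\gamma$ a standard Gaussian vector in the plane, define

$$\sigma^2=\frac{\ln(1/a)}{8\pi},\qquad \nu=\langle D(\sigma\vec\gamma)\rangle .\tag{3}$$

Let $H$ solve Eq. (2) with the same noise and with $D$ replaced by the constant $\nu$. Our first result is that, for small $a$ and all $0<\epsilon\le1$,

$${\rm Prob}\Big[\max_{t\le T,\ \vec x}\big(|h-H|+|\nabla h-\nabla H|\big)>\epsilon\Big]\le C\Lambda^2(\sigma\epsilon)^{-50},\tag{4}$$

where $C$ depends only on $K$ and $T$. For the threshold law,

$$\nu=(1+d)\,e^{-M^2/2\sigma^2}-d .$$

A fixed $M$ gives $\nu\to1$, and $M\gg\sigma$ gives $\nu\to-d$. Erosion and avalanching balance, $\nu=0$, at $M^2=2\sigma^2\ln(1+1/d)$.

Rough noise is known to suppress nonlinearities in other equations [8]. The closest result is that of Blömker and Rimmele [9], who treat a fourth-order growth equation whose nonlinearity is the divergence of a smooth bounded current. Ours is discontinuous, is not a divergence, and contains a curvature of size $1/a$. It must be controlled through cancellations in time. For this we use a discrete form of Lê's stochastic sewing argument [10].

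The proof of Eq. (4) starts with estimates for the linear scheme. All times are multiples of $\theta$ in $[0,T]$, and $\bar u=u+a^4$. We write $|g|_p=(a^2\sum_{\vec x}|g|^p)^{1/p}$ for spatial norms, and $\|g\|=\langle|g|^{50}\rangle^{1/50}$ at a fixed site. Put

$${\cal L}=\Delta_y+\nu\Delta_x-\Delta^2,\qquad P_u=(1+\theta{\cal L})^{u/\theta}.$$

The symbol $\omega_a$ of $-{\cal L}$ satisfies $1-\theta\omega_a\ge1/4$ and $\omega_a\ge c|k|^4-C$. Its derivatives of order $m\le4$ are $O((1+|k|)^{4-m})$. Those of the multiplier of $P_u$ are therefore bounded by $C\bar u^{m/4}e^{-c\bar u|k|^4}$.

Let $Q$ be a product of $j\le6$ first difference quotients. Four integrations by parts bound the infinite-lattice kernel of $QP_u$ by $C\bar u^{-(2+j)/4}(1+|\vec x|\bar u^{-1/4})^{-4}$. Periodization and Hölder's inequality give

$$|QP_ug|_\infty\le C\bar u^{-\mu_j}|g|_{50},\qquad\mu_j=j/4+0.01 .\tag{5}$$

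The spectrum of $H_t$ is $\theta\sum_{n<t/\theta}(1-\theta\omega_a)^{2n}\le C/(1+|k|^4)$. Summing over modes gives

$$\langle|\nabla P_uH_t|^2\rangle\le C(1+|\ln\bar u|),\qquad\langle(\Delta_xP_uH_t)^2\rangle\le C\bar u^{-1/2}.\tag{6}$$

These variables are Gaussian, so Eq. (6) controls all their moments.

By reflection symmetry, $\Delta_xH_u$ and the two components of $\nabla H_u$ at one site are independent. The variances $\sigma_i^2(u)$ of these two components obey

$$\sigma_i^2(u)=\frac{\ln(1+u/a^4)}{32\pi}+O(1),\qquad\sigma_i^2(u)\ge c\min(1,u/a^4).\tag{7}$$

Indeed, for $u\le a^4$ the spectrum lies between $cu$ and $Cu$. Since it increases with $u$, the lower bound follows. For $u>a^4$, the modes with $|k|\le Cu^{-1/4}$ contribute $O(1)$. Each remaining mode contributes

$$\frac{k_i^2}{2\Lambda^2|k|^4}\left[1+O\big(a^2|k|^2+|k|^{-2}+e^{-cu|k|^4}\big)\right].$$

The leading terms sum to the logarithm and the corrections to $O(1)$.

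Now set $f=D-\nu$ and $f_u(\vec p)=\langle f(\vec p+\nabla H_u)\rangle$. For $u\ge\theta$,

$$|f_u(\vec p)|\le\frac C\sigma(1+|\vec p|+|\ln u|),\qquad|\nabla_pf_u|\le\frac C\sigma\,u^{-1/2}\bar u^{0.49}.\tag{8}$$

The first bound holds because $\langle f(\sigma\vec\gamma)\rangle=0$, while the laws of $\sigma\vec\gamma$ and $\vec p+\nabla H_u$ differ in total variation by at most $C(|\vec p|/\sigma+\max_i|\sigma_i^2/\sigma^2-1|)$. For the second, differentiating the Gaussian density gives $|\nabla_pf_u|\le C/\min_i\sigma_i$. If $u\ge a$, then $\sigma_i^2\ge\sigma^2/2$. If $u<a$, we use $1/\sigma_i\le C(\bar u/u)^{1/2}$ and $\sigma\le C\bar u^{-0.01}$.

We turn to the difference $v=h-H$, which obeys

$$v_{t+\theta}=(1+\theta{\cal L})v_t+\theta f(\nabla h_t)\Delta_xh_t .$$

Thus $v_t$ is determined by $H_0,\dots,H_{t-\theta}$. Let $E_t$ denote conditional expectation given these fields. Call $v$ *regular* on a time interval if all its increments there satisfy

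$$|Q(v_t-v_{t-\delta})|_\infty\le\delta^{0.7}\,\bar\delta^{-\mu_j}\quad\text{for }Q=1,\nabla,\Delta_x\ \ (j=0,1,2).\tag{9}$$

Let $\hat v_t=v_t$ as long as $v$ is regular on $[0,t]$, and keep the last such value afterwards. Then $\hat v_t$ is also determined by $H_0,\dots,H_{t-\theta}$. It is regular on $[0,T]$, because the right side of Eq. (9) increases with $\delta$. In particular, $\nabla\hat v$ and $\Delta_x\hat v$ are bounded. Put

$$F_t=f(\nabla H_t+\nabla\hat v_t)\,(\Delta_xH_t+\Delta_x\hat v_t),\qquad I(J)=\theta\sum_{t\in J}F_t .$$

The central estimate is that every interval $J=[t_0,t_0+\delta)$ satisfies

$$\|I(J)\|\le C\sigma^{-1}\delta^{0.74}.\tag{10}$$

Since $F_0=0$, we may assume $t_0\ge\theta$. Let $A(J)$ be obtained from $I(J)$ by replacing $\hat v_t$ with $\hat v_{t_0}$ and applying $E_{t_0}$. The field $H_{t_0-\theta+u}$ equals $P_uH_{t_0-\theta}$ plus an independent copy of $H_u$, whose slope and curvature at a site are independent. Hence

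$$A(J)=\theta\sum_{0<u\le\delta}f_u(\nabla P_uH_{t_0-\theta}+\nabla\hat v_{t_0})\,(\Delta_xP_uH_{t_0-\theta}+\Delta_x\hat v_{t_0}).\tag{11}$$

Equations (6) and (8) give $\|A(J)\|\le C\sigma^{-1}\delta^{0.74}$.

Split $J$ into consecutive halves $J'$ and $J''$. The defect $\Xi(J)=A(J')+A(J'')-A(J)$ obeys the same bound, but its conditional mean is smaller. By the tower property, $E_{t_0}\Xi(J)=E_{t_0}[A(J'')-A^\circ(J'')]$, where $A^\circ(J'')$ is expression (11) for $J''$ with $\hat v$ taken at time $t_0$. Equations (6), (8) and (9) then give

$$\|E_{t_0}\Xi(J)\|\le\frac{C\theta}\sigma\sum_{0<u\le\delta}\left[u^{-1/2}\bar u^{0.24}\delta^{0.7}\bar\delta^{-0.26}+(1+|\ln u|)\delta^{0.19}\right]\le\frac C\sigma\,\delta^{1.18}.\tag{12}$$

Suppose that $\delta/\theta$ is a power of 2, and halve $J$ repeatedly down to single steps. Then $\theta\sum_{t\in J}E_tF_t$ equals $A(J)$ plus the sum of all the defects. Within generation $m$, the defects minus their conditional means are martingale differences. By Burkholder's inequality and Eq. (12), this generation contributes at most

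$$C\sigma^{-1}\left[2^{m/2}(2^{-m}\delta)^{0.74}+2^m(2^{-m}\delta)^{1.18}\right],$$

which is summable in $m$.

The remainder $\theta\sum_{t\in J}(F_t-E_tF_t)$ is also a sum of martingale differences. Since $\|F_t\|\le C/a$, its norm is at most $C\sqrt{\theta\delta}/a\le C\theta^{0.01}\delta^{0.74}$, and $\theta^{0.01}\le C/\sigma$. A general interval is a union of such intervals with distinct lengths. This proves Eq. (10).

It remains to show that $\hat v=v$ with high probability. Let $Y=\max_J|J|^{-0.7}|I(J)|_{50}$. Every $J$ is a union of dyadic intervals $[n2^m\theta,(n+1)2^m\theta)$, with at most two of each length. Equation (10) therefore gives

$$\langle Y^{50}\rangle\le C\Lambda^2\sigma^{-50}\sum_{J\ \rm dyadic}|J|^2\le C\Lambda^2\sigma^{-50}.\tag{13}$$

Define $\tilde v_t=\theta\sum_{t'<t}P_{t-\theta-t'}F_{t'}$. Summation by parts yields

$$\tilde v_t=P_{t-\theta}I([0,t))-\theta\sum_{0<u<t}{\cal L}P_{u-\theta}\,I([t-u,t)).$$

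The increment $\tilde v_t-\tilde v_{t-\delta}$ is given by the same formula with forcing $F_{t'}-F_{t'-\delta}$, where $F=0$ at negative times. For this forcing, $|I([t-u,t))|_{50}\le2Y\min(u,\delta)^{0.7}$. Since $0<\mu_j<0.7$ for $j\le2$, Eq. (5) gives

$$|Q(\tilde v_t-\tilde v_{t-\delta})|_\infty\le CY\Big[\bar t^{-\mu_j}\delta^{0.7}+\theta\sum_u\bar u^{-1-\mu_j}\min(u,\delta)^{0.7}\Big]\le C_1Y\delta^{0.7}\bar\delta^{-\mu_j}.\tag{14}$$

If $C_1Y\le1$, then $\tilde v$ is regular. Moreover, if $v$ is regular up to $t$, then $v=\tilde v$ up to $t+\theta$. By induction $v=\tilde v$ throughout, and $|v|+|\nabla v|\le CY$. Equation (13) and Markov's inequality complete the proof of Eq. (4).

From now on we let $a\to0$ and $\Lambda\to\infty$ with $\Lambda\le\ln(1/a)$, along any sequence for which $\nu$ converges. We keep the symbol $\nu$ for the limit. The right side of Eq. (4) tends to zero, and the mode sums for $H$ become integrals. The limiting landscape is thus Gaussian, with spectrum

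$$G_t(\vec k)=\frac{1-e^{-2\omega t}}{2\omega},\qquad\omega=\nu k_x^2+k_y^2+|k|^4 .\tag{15}$$

The cross spectrum between times $t\le t'$ is $e^{-\omega(t'-t)}G_t$.

To trace the rivers we view the landscape at a resolution $r$, that is, we convolve $h$ with a Gaussian of width $r$. By Eq. (4), the result $h^r$ converges in law to the smoothed field (15), locally uniformly with all its derivatives. On an incline of slope $S$, steepest descent on the surface $h^r-Sy$ is

$$\frac{dx}{dy}=-\frac{\partial_xh^r}{S-\partial_yh^r}.\tag{16}$$

This is the continuum counterpart of the three-neighbor rule of Ref. [6]. To keep the flow directed we replace the denominator by $S/2$ wherever it is smaller, which has no effect in the limit below. Trajectories depend continuously on $h^r$, so they converge as $a\to0$.

We next let $S\to\infty$, measuring lengths along the incline and areas in units of $S^2$. Finally we let $r\to0$. All network results refer to this order of limits.

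Consider two trajectories $x_1,x_2$ on the landscapes at times $0<t_1\le t_2$, as functions of $l=y/S^2$ on a finite interval. As $S\to\infty$ they converge in law to the diffusion with generator

$${\cal G}=\frac12\sum_{i,j}b_{ij}(x_i-x_j)\,\partial_i\partial_j,\qquad b_{ij}(z)=\int\frac{dk}{2\pi}\,k^2G_{\min(t_i,t_j)}\,e^{ikz-\omega|t_i-t_j|-r^2k^2}.\tag{17}$$

In one-dimensional integrals, $G$ and $\omega$ are evaluated at $(k,0)$. Equation (17) is a diffusion limit of Kesten–Papanicolaou type [11], and for $t_1=t_2$ it describes a Harris flow [12]. The argument in our setting is as follows.

The smoothed landscapes are convolutions of planar white noises with Schwartz kernels. Cut these kernels off smoothly and symmetrically at distance $R=S^{1/10}$, and clip the two slopes in the same manner at $\pm R$. The resulting velocities $V_i$ are $O(R/S)$, and are independent on sets of rows more than $2R$ apart.

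By Gaussian tail bounds, with probability tending to one the $V_i$ differ from the true velocities by less than $S^{-3}$ throughout $|x|,|y|\le S^3$. The true trajectories then lie between those of $V_i-S^{-3}$ and $V_i+S^{-3}$. Ordered processes with the same limiting law have a vanishing difference, so it suffices to treat these two velocity fields.

Let $X_y=\sum_iV_i(x_i,y)\partial_i$, and let $g$ be a test function of $\mathbf x=(x_1,x_2)$. Using the equation of motion twice gives

$$\frac d{dy}g(\mathbf x(y))=X_yg(\mathbf x(y-3R))+\int_{y-3R}^yX_{y'}X_yg(\mathbf x(y-6R))\,dy'+{\rm error}.\tag{18}$$

Uniformly in $y$, the error is at most $\|g\|_{C^3}$ times a random variable of mean $O(R^5S^{-3})=o(S^{-2})$.

In both main terms the vector fields are independent of the trajectory up to the point at which they are evaluated. The reflection $x\to-x$ gives $\langle V_i\rangle=0$ and $\langle V_i(x,y')\,\partial_xV_i(x,y)\rangle=0$. The first term therefore averages to zero. The second averages to $S^{-2}[{\cal G}g+o(1)]$, because $b_{ij}$ is the covariance of the transverse slopes integrated over $y$.

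Integrate Eq. (18), discarding an initial stretch of length $6R$ at a cost $O(R^2/S)$. The conditional mean increments of $g(\mathbf x)-\int{\cal G}g\,dl$ are then bounded by the conditional mean of one random variable that tends to zero in $L^1$. This gives tightness by Kurtz's criterion [13], and shows that every limit solves the martingale problem for ${\cal G}$. The solution is unique because the $b_{ij}$ are smooth with bounded derivatives. This proves Eq. (17). The same argument applies to trajectories followed upstream.

The separation $Z=x_2-x_1$ has generator $q(z)\,d^2/dz^2$, where

$$q(z)=\tfrac12[b_{11}(0)+b_{22}(0)]-b_{12}(z).$$

As $r\to0$, $q$ converges uniformly to a bounded Lipschitz function. The limiting diffusion is unique by the Yamada–Watanabe theorem [14], so $Z$ converges and we may set $r=0$. On a single landscape,

$$q_t(z)=\frac1{4\pi}\int_{-\infty}^{\infty}(1-\cos kz)\,\frac{1-e^{-2tk^2(\nu+k^2)}}{\nu+k^2}\,dk .\tag{19}$$

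The fraction in the integrand is positive for $k\neq0$ and equals $(1+k^2)^{-1}+O(k^{-4})$. Hence $q_t$ is $(1-e^{-|z|})/4$ plus an even function with two bounded derivatives. In particular,

$$q_t(z)=|z|/4+O(z^2)\quad(z\to0),\qquad q_t(z)\to B_t=\int\frac{dk}{2\pi}k^2G_t\quad(z\to\infty),$$

and $q_t$ lies between two positive multiples of $\min(|z|,1)$.

These two limits are the source of the two universality classes. The width of a wide basin performs a Brownian motion, as in Scheidegger's model. In a narrow basin the variance of the increments is proportional to the width itself, as in a critical branching process.

To measure areas, divide a row into gates of width $w$. The basin of a gate lies between the two upstream trajectories from its ends. Its width $Z$ starts at $w$ and is absorbed at zero. On an unbounded incline, its length is the absorption distance and its area is the integral of $Z$. The number of rivers per unit width that drain more than $s$ is

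$$N(s)=\lim_{w\to0}w^{-1}\,{\rm Prob}_w[{\rm area}>s],$$

so that $P(s)\sim s^{-\tau}$ corresponds to $N(s)\sim s^{1-\tau}$. The density $\rho(l)$ of rivers longer than $l$, and the joint distribution of length and area, are defined in the same way.

Our main result is that, for every $t>0$ and every $\nu$,

$$N(s)\simeq\frac2{\sqrt{\pi s}}\quad(s\to0),\qquad N(s)\simeq\frac1{\Gamma(1/3)}\left(\frac3{B_ts}\right)^{1/3}\quad(s\to\infty),\tag{20}$$

where $\simeq$ means that the ratio tends to one. Hack's law holds in distribution. Let $\mathsf e$ be a Brownian excursion of unit duration, and put $\alpha_\pm=\int_0^1\mathsf e(u)^{\pm1}du$. Among basins of area greater than $s_0$,

$$\frac l{s^{1/2}}\to\sqrt2\,\alpha_-\quad(s_0\to0),\qquad\frac l{s^{2/3}}\to(2B_t\alpha_+^2)^{-1/3}\quad(s_0\to\infty).\tag{21}$$

In the second limit, $\mathsf e$ is weighted by $\alpha_+^{1/3}$. Thus $(\tau,\phi)=(3/2,2)$ for small basins and $(4/3,3/2)$ for large ones. Both pairs obey the relation $\phi=1/(2-\tau)$ used in Ref. [6].

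We derive these formulas from Itô's measure on positive Brownian excursions [14]. Under it an excursion is $\sqrt\zeta\,\mathsf e(\cdot/\zeta)$, where the duration $\zeta$ has density $(2\pi\zeta^3)^{-1/2}$ and is independent of $\mathsf e$. The excursions that reach $w$ have total mass $1/w$. After reaching $w$ they continue as Brownian motion stopped at zero.

The width $Z$ is such a Brownian motion run with the clock $dl=du/2q_t$. So $w^{-1}{\rm Prob}_w$ is described by the part of each excursion that follows its first visit to $w$. As $w\to0$ this part increases to the whole excursion. Monotone convergence shows that the limits defining $N$ and $\rho$ exist, and that the exact joint distribution of length and area is that of

$$l=\zeta\int_0^1\frac{du}{2q_t(\sqrt\zeta\,\mathsf e(u))},\qquad s=\zeta\int_0^1\frac{\sqrt\zeta\,\mathsf e(u)\,du}{2q_t(\sqrt\zeta\,\mathsf e(u))}.\tag{22}$$

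Both $\alpha_+$ and $\alpha_-$ have finite mean. For fixed $\mathsf e$, dominated convergence gives

$$(l,s)\simeq(2\alpha_-\sqrt\zeta,\ 2\zeta)\quad(\zeta\to0),\qquad(l,s)\simeq\frac{(\zeta,\ \alpha_+\zeta^{3/2})}{2B_t}\quad(\zeta\to\infty).$$

We also have $s\le C(\zeta+\alpha_+\zeta^{3/2})$ and $l\le C(\zeta+\alpha_-\zeta^{1/2})$.

Substitute $\zeta=s_0\zeta'$ for $s_0<1$, and $\zeta=s_0^{2/3}\zeta'$ for $s_0>1$. In either case, $s>s_0$ implies $C(\zeta'+\alpha_+\zeta'^{3/2})>1$, an event of finite Itô measure. We may therefore pass to the limit under the integral over $\zeta'$ and $\mathsf e$. This gives Eq. (21). It also shows that $N(s)$ is asymptotic to the measure of $\{2\zeta>s\}$ for small $s$, and to that of $\{\alpha_+\zeta^{3/2}>2B_ts\}$ for large $s$.

The first measure is $2/\sqrt{\pi s}$. For the second we use the density of the area $A$ swept by Brownian motion from $w$ until it reaches zero [15],

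$$\frac{2^{1/3}}{3^{2/3}\Gamma(1/3)}\,wA^{-4/3}e^{-2w^3/9A}.$$

Dividing by $w$ and letting $w\to0$ shows that excursions of area greater than $A$ have measure $(6/A)^{1/3}/\Gamma(1/3)$. This completes the proof of Eq. (20).

The two asymptotes in Eq. (20) cross at an area proportional to $B_t^2$, which increases with time. Initially $B_t\propto t^{1/4}$. It saturates if $\nu>0$, keeps growing as $t^{1/4}$ if $\nu=0$, and grows exponentially if $\nu<0$. A system of fixed size thus contains more of the non-Scheidegger regime as it ages, in qualitative agreement with Ref. [6].

For $\nu\ge0$ the long-time limit is explicit. The function $q_t$ increases to

$$q_\infty(z)=\frac{1-e^{-\sqrt\nu|z|}}{4\sqrt\nu},\tag{23}$$

which is $|z|/4$ at $\nu=0$. The quantities (22) decrease to their values for $q_\infty$. Those values increase strictly with $\zeta$, so their distributions have no atoms. Consequently $N$ and $\rho$ converge as $t\to\infty$.

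At the balance point $\nu=0$ we obtain $N(s)=2/\sqrt{\pi s}$ and $l=\alpha_-\sqrt{2s}$ exactly, for all $s$. The Scheidegger regime has disappeared.

For $\nu>0$, the logarithmic derivative of $z/q_\infty(z)$ with respect to $\ln z$ lies strictly between 0 and 1. By Eq. (22), $1<\partial\ln s/\partial\ln\zeta<3/2$. Writing $\zeta(s)$ for the inverse function, we have $N(s)=\sqrt{2/\pi}\,\langle\zeta(s)^{-1/2}\rangle$. Therefore

$$\lambda^{-1/2}<\frac{N(\lambda s)}{N(s)}<\lambda^{-1/3}\qquad(s>0,\ \lambda>1).\tag{24}$$

The effective $\tau$ between any two areas lies strictly between $4/3$ and $3/2$.

The stationary distribution of lengths has the closed form

$$\rho(l)=2\sqrt\nu\int_0^\infty k\coth(\pi k)\,e^{-\sqrt\nu\,k^2l/4}\,dk ,\tag{25}$$

which crosses over from $4/l$ to $(\pi B_\infty l)^{-1/2}$. To prove it, measure $z$ in units of $1/\sqrt\nu$ and $l$ in units of $4/\sqrt\nu$. The generator becomes $(1-e^{-z})\,d^2/dz^2$. A power series in $e^{-z}$ shows that

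$$U(z)=e^{-\kappa z}\,{}_2F_1(\kappa,\kappa;2\kappa+1;e^{-z})$$

is a bounded eigenfunction with eigenvalue $\kappa^2$. Optional stopping gives $\langle e^{-\kappa^2l}\rangle_w=U(w)/U(0)$. The expansion of ${}_2F_1$ at unit argument [16] yields

$$\frac{1-\langle e^{-\kappa^2l}\rangle_w}{\kappa^2w}=\Phi(\kappa)-\ln w+\psi(1)+\psi(2)+o(1),\qquad\Phi(\kappa)=\frac1\kappa-2\psi(1+\kappa),$$

where $\psi$ is the digamma function. Subtracting this at two values of $\kappa$ and using monotone convergence, we find

$$\int_0^\infty\rho(l)\,(e^{-\kappa'^2l}-e^{-\kappa^2l})\,dl=\Phi(\kappa')-\Phi(\kappa).$$

These transforms determine $\rho$. Binet's formula [16] states that

$$\Phi(\kappa)=-2\ln\kappa+4\int_0^\infty\frac{k\,dk}{(k^2+\kappa^2)(e^{2\pi k}-1)} .$$

Since $\coth\pi k=1+2/(e^{2\pi k}-1)$, the right side of Eq. (25) has the same transforms.

We can also determine the roughness $W(t)$, the root-mean-square height fluctuation across the sample. For $H$, the variance of $W^2$ is $O(\Lambda^{-2})$. By Eq. (4), $W^2$ for the nonlinear scheme therefore converges in probability to $\int G_t\,d^2k/(2\pi)^2$. A fixed threshold gives $\nu=1$, and then

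$$W^2(t)=\frac1{8\pi}\int_0^\infty\frac{1-e^{-2tm(1+m)}}{m(1+m)}\,dm\simeq\begin{cases}\sqrt{t/32\pi},&t\to0,\\ (\ln t)/8\pi,&t\to\infty.\end{cases}\tag{26}$$

The local growth exponent passes continuously from $1/4$ to $0$. In this limit, a value such as $\beta=0.21$ is an effective exponent within the crossover.

Finally we consider piracy. Release a drop from the same point at times $t$ and $t+\delta$. Let $Z_L$ be the separation of its two routes at a distance $L$ downstream. For fixed $t,L>0$ and every sufficiently small fixed $z_0>0$, as $\delta\to0$,

$$\langle|Z_L|\rangle\simeq\frac L{\ln(1/\delta)},\qquad\frac c{\ln(1/\delta)}\le{\rm Prob}[\,|Z_L|>z_0\,]\le\frac C{\ln(1/\delta)}.\tag{27}$$

The probability of a diversion by a finite distance thus vanishes more slowly than any power of the elapsed time. The logarithm reflects the marginal divergence of $\int_0dz/q_t(z)$. Warren and Watanabe [17] showed that this integral governs the response of a Harris flow to a small resampling of its noise.

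To prove Eq. (27), let $q$ be the coefficient for $t_1=t$ and $t_2=t+\delta$. Since $G_{t+\delta}=e^{-2\omega\delta}G_t+G_\delta$,

$$q(z)=\int\frac{dk}{2\pi}k^2\left[\tfrac12G_\delta+\tfrac12(1-e^{-\omega\delta})^2G_t+(1-\cos kz)\,e^{-\omega\delta}G_t\right].$$

Splitting the integral at $|k|=\delta^{-1/4}$ gives $q\ge c\delta^{1/4}$ and $|q-q_t|\le C\delta^{1/4}$.

Put $\lambda=\ln(1/\delta)$, and let $\Psi''=1/q$ with $\Psi(0)=\Psi'(0)=0$. For $\delta^{1/4}\le z\le1$ we have $\Psi'(z)=\lambda+4\ln z+O(1)$, so $\Psi(z)\ge z(\lambda+4\ln z-C)$. For all $z$ we have $\Psi(z)\le(\lambda+C)|z|+Cz^2$.

Itô's formula gives $\langle\Psi(Z_L)\rangle=L$. Jensen's inequality and the lower bound on $\Psi$ imply $\limsup\lambda\langle|Z_L|\rangle\le L$. Because $\langle|Z_l|\rangle$ increases with $l$, it follows that

$$\langle Z_L^2\rangle=2\int_0^L\langle q(Z_l)\rangle\,dl\le\frac C\lambda,\qquad\langle Z_L^4\rangle=12\int_0^L\langle Z_l^2q(Z_l)\rangle\,dl\le\frac C\lambda .$$

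The upper bound on $\Psi$ now gives $\liminf\lambda\langle|Z_L|\rangle\ge L$. This proves the first part of Eq. (27), and Markov's inequality gives the upper bound in the second.

For the lower bound, use $|z|\le m\min(|z|,1)+z^2/m$ with $m$ large and fixed. This shows that $\langle q(Z_l)\rangle\ge c/\lambda$ for $L/2\le l\le L$, and hence that $\langle Z_L^2\rangle\ge c/\lambda$. The region $|Z_L|\le z_0$ contributes at most $z_0\langle|Z_L|\rangle$ to this moment, which is less than half of it for small $z_0$. The Cauchy–Schwarz inequality and the bound on $\langle Z_L^4\rangle$ finish the proof.

These results concern the continuum limit on a steep incline. Our bound on the approach to that limit is only logarithmic in the mesh, so the comparison with the coarse lattices of Ref. [6] is qualitative. The long-time behavior of the three-neighbor rule at fixed mesh remains open.

---

[1] J. T. Hack, U.S. Geol. Surv. Prof. Paper 294-B (1957).

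[2] I. Rodríguez-Iturbe and A. Rinaldo, *Fractal River Basins* (Cambridge University Press, 1997).

[3] A. E. Scheidegger, Bull. Int. Assoc. Sci. Hydrol. **12**, 15 (1967); H. Takayasu, I. Nishikawa and H. Tasaki, Phys. Rev. A **37**, 3110 (1988).

[4] R. Roy, K. Saha and A. Sarkar, Ann. Appl. Probab. **26**, 1807 (2016). This work also describes large basins by Brownian excursions.

[5] A. Maritan, F. Colaiori, A. Flammini, M. Cieplak and J. R. Banavar, Science **272**, 984 (1996).

[6] A. Giacometti, A. Maritan and J. R. Banavar, Phys. Rev. Lett. **75**, 577 (1995); arXiv:cond-mat/9505138.

[7] E. Somfai and L. M. Sander, Phys. Rev. E **56**, R5 (1997); B. Birnir, T. R. Smith and G. E. Merchant, Comput. Geosci. **27**, 1189 (2001).

[8] M. Hairer, M. D. Ryser and H. Weber, Electron. J. Probab. **17**, no. 39 (2012).

[9] D. Blömker and J. Rimmele, arXiv:2309.12441. See also D. Blömker, D. Buchberger and J. Rimmele, arXiv:2608.20159.

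[10] K. Lê, Electron. J. Probab. **25**, no. 38 (2020). For its use with finite difference schemes, see O. Butkovsky, K. Dareiotis and M. Gerencsér, SIAM J. Numer. Anal. **61**, 1103 (2023).

[11] H. Kesten and G. C. Papanicolaou, Commun. Math. Phys. **65**, 97 (1979).

[12] T. E. Harris, Stoch. Proc. Appl. **17**, 187 (1984).

[13] S. N. Ethier and T. G. Kurtz, *Markov Processes* (Wiley, 1986), Chap. 3, Theorem 8.6.

[14] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999), Chaps. IX and XII.

[15] M. J. Kearney and S. N. Majumdar, J. Phys. A **38**, 4097 (2005), Eq. (12).

[16] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1972), Eqs. 15.3.11 and 6.3.21.

[17] J. Warren and S. Watanabe, arXiv:math/0307287.
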